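\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\tikzset{v/.style={circle,draw,inner sep=0pt,minimum size=14pt,font=\scriptsize}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\DeclareMathOperator{\Nhd}{N}
\DeclareMathOperator{\cNhd}{\bar N}
\DeclareMathOperator{\res}{res}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\tw}{\mathrm{tw}}

\title{An Explicit Symmetry on Unlabeled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The sibling number of a graph is the largest number of other vertices having the same closed neighborhood as some vertex. The tuft number is the largest number of leaves with a common neighbor. Fürnsinn, Gangl and Rubey showed by enumeration that these parameters have joint symmetric distribution on unlabeled connected graphs with $n$ vertices, and asked for a bijection.

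  We construct an involution that interchanges them. It consists of a fixed number of local steps, and it extends the symmetry from a pair of numbers to a pair of partitions.

  A second bijection shows that, away from stars, the tuft number can be replaced with the analogue of the sibling number for open neighborhoods. A special case answers another question of the same authors, on bi-point determining graphs.
\end{abstract}

\maketitle

\section{Introduction}
It is one thing to know that two sets have the same size, and another to know how to match their elements. Euler's theorem on partitions into odd and into distinct parts was more than a century old when Glaisher~\cite{Gla} explained it by merging equal parts. This article is about a much younger coincidence, concerning graphs. Its explanation also comes down to merging parts of a partition, once the partitions have been located in the graph.

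All graphs are finite, simple and non-empty, and an unlabeled graph is a graph up to isomorphism. We write $\Nhd(v)$ for the set of vertices adjacent to~$v$, and $\cNhd(v)=\Nhd(v)\cup\{v\}$. Distinct vertices $u$ and $v$ are \Dfn{siblings} if $\cNhd(u)=\cNhd(v)$, and \Dfn{twins} if $\Nhd(u)=\Nhd(v)$. A \Dfn{group} of siblings (of twins) is a maximal set of vertices with the same closed (open) neighborhood. A \Dfn{leaf} is a vertex with exactly one neighbor. We study three parameters of a graph $G$:
\begin{itemize}
\item the \Dfn{sibling number} $s(G)$, the largest number of siblings of a vertex,
\item the \Dfn{tuft number} $t(G)$, the largest number of leaves adjacent to a vertex,
\item the \Dfn{twin number} $f(G)$, the largest number of twins of a vertex.
\end{itemize}
The \Dfn{reduction} of a connected graph other than $K_2$ is what remains when we alternately delete all leaves and contract all groups of siblings, until nothing changes. Let $\mathcal G_n$ be the set of unlabeled connected graphs with $n$ vertices. Our starting point is the following result~\cite[Thm.~1 and~3]{FGR}, conjectured in its unrefined form by Alexandersson and Rubey.

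\begin{theorem}[Fürnsinn, Gangl and Rubey 2025]\label{thm:FGR}
  The parameters $s$ and $t$ have joint symmetric distribution on $\mathcal G_n$, and also on the set of graphs in $\mathcal G_n$ with any prescribed reduction.
\end{theorem}

The proof in~\cite{FGR} computes with virtual species, and finding an explicit bijection is left there as an open problem. Our main theorem solves it.

\begin{theorem}\label{thm:main}
  For $n\geq3$, the map $\iota$ defined in Section~\ref{sec:involution} is an involution on $\mathcal G_n$ that preserves the reduction and satisfies
  \[
    s(\iota(G))=t(G)\qquad\text{and}\qquad t(\iota(G))=s(G).
  \]
  It can be computed from an adjacency matrix in $O(n^2)$ steps.
\end{theorem}

For $n\leq2$ there is only one graph, and it has $s=t$. For larger $n$ the involution is, in outline, as follows.
\begin{enumerate}
\item Replace each group of $k+1\geq2$ siblings with a vertex tagged $S_k$. Replace each vertex having $k\geq1$ leaves, together with these leaves, with a vertex tagged $T_k$.
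\item Let each vertex tagged $S_k$ that now has untagged leaves absorb one of them.
\item In each group of siblings of the new graph, redistribute the tags by a division with remainder.
\item Exchange the letters $S$ and $T$, and undo steps (3), (2) and (1).
\end{enumerate}
There is no recursion, no isomorphism test and no appeal to the involution principle. Step~(1) produces the decorated graph of~\cite[Sec.~10]{FGR}. It is explained there that exchanging the letters at this stage does not work in general, and it is suggested that a bijection should agree with this exchange whenever it does work. Our involution has this property, see Proposition~\ref{prop:naive}.

The construction gives more than Theorem~\ref{thm:FGR}. Let $\tau(G)$ be the partition whose parts are the non-zero numbers of leaves adjacent to the vertices of~$G$. Let $\sigma(G)$ be the partition formed by the indices of the tags $S_k$, $k\geq1$, after step~(3). Its largest part is $s(G)$, and it is a corrected version of the list of sizes of the groups of siblings. Finally, the \Dfn{skeleton} of $G$ is obtained by contracting the groups of siblings after step~(2) and forgetting all tags. The skeleton determines the reduction, but is a much finer invariant. For example, the path with $n\geq5$ vertices reduces to a point, whereas its skeleton is the path with $n-2$ vertices.

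\begin{theorem}\label{thm:refined}
  Let $n\geq3$. The involution $\iota$ preserves the skeleton and interchanges $\sigma$ and $\tau$. It is a product of commuting involutions $\iota_1,\dots,\iota_{n-1}$ on $\mathcal G_n$, where $\iota_k$ preserves the skeleton, interchanges the multiplicities of $k$ in $\sigma$ and in $\tau$, and preserves all other multiplicities.
\end{theorem}

We turn to open neighborhoods. In the terminology going back to Sumner~\cite{Sum}, a graph is \Dfn{point determining} if $f=0$, and \Dfn{point distinguishing} if $s=0$. It is \Dfn{bi-point determining} if it is both. Read~\cite{Read} enumerated point determining graphs by contracting groups of twins. Kilibarda~\cite{Kil} proved bijectively that, for $n\neq2$, there are as many point determining graphs as leafless graphs in $\mathcal G_n$. Gessel and Li~\cite{GL} gave a proof using species, and Hardt, McNeely, Phan and Troyka~\cite[Cor.~5.20]{HMPT} showed that the equality persists for graphs with bounded chromatic number. In~\cite[Thm.~4]{FGR} it is shown that $\mathcal G_n$ contains as many bi-point determining graphs as leafless point distinguishing graphs, and a bijection is asked for. All these statements compare $f=0$ with $t=0$. We extend them to all values of the two parameters.

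\begin{theorem}\label{thm:twins}
  For $n\geq3$, the map $\kappa$ defined in Section~\ref{sec:twins} is a bijection from $\mathcal G_n\setminus\{K_{1,n-1}\}$ to itself such that
  \[
    s(\kappa(G))=s(G)\qquad\text{and}\qquad t(\kappa(G))=f(G).
  \]
  Moreover, $G$ and $\kappa(G)$ have the same number of groups of siblings of each size at least two, and each of them admits a homomorphism to the other. In particular, they have the same chromatic number and clique number.
\end{theorem}

The star has to be left out, because it is the only graph in $\mathcal G_n$ with $t=n-1$, and no connected graph has $f=n-1$. Since $\iota$ exchanges the star and the complete graph, the next statement is immediate.

\begin{corollary}\label{cor:four}
  For $n\geq3$, the four pairs $(s,t)$, $(t,s)$, $(s,f)$ and $(f,s)$ have the same distribution on $\mathcal G_n\setminus\{K_n,K_{1,n-1}\}$. Furthermore, $\kappa$ restricts to a bijection from the bi-point determining graphs to the leafless point distinguishing graphs in $\mathcal G_n$.
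\end{corollary}

For instance, the nineteen graphs concerned for $n=5$ are distributed as follows, whether the columns record $t$ or $f$.
\[
  \begin{array}{c|ccc}
     &0&1&2\\\hline
    s=0&5&4&1\\
    s=1&4&2&1\\
    s=2&1&1&0
  \end{array}
\]
The map $\iota\circ\kappa$ also matches connected point determining graphs with connected point distinguishing graphs, a correspondence suggested in~\cite[Sec.~2]{GL}. We do not know how $\kappa$ is related to Kilibarda's bijection.

One may wonder whether the correction built into $\sigma$ is needed, if we only care about which sizes occur. It is: upper bounds are the only restrictions on the permitted sizes that treat siblings and leaves alike.

\begin{theorem}\label{thm:sharp}
  Let $K$ be a set of positive integers. Let $a_n$ be the number of graphs in $\mathcal G_n$ in which the number of siblings of each vertex lies in $K\cup\{0\}$. Let $b_n$ be the number of those in which the number of leaves adjacent to each vertex lies in $K\cup\{0\}$. Then $a_n=b_n$ for all $n$ if and only if $K$ is an initial segment of the positive integers.

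  Otherwise, let $j$ be the least positive integer not in $K$, and let $k$ be the least element of $K$ exceeding $j$. Then $a_n=b_n$ for $n<j+k+2$, and $a_n=b_n+1$ for $n=j+k+2$.
\end{theorem}

\medskip

{\bf Outline.} In Section~\ref{sec:tagged} we fix notation for tagged graphs and recall the decorated graphs of~\cite{FGR}. Section~\ref{sec:partitions} contains the bijection on partitions behind step~(3). In Section~\ref{sec:normal} we show that steps (1)--(3) put graphs into a normal form in which $S$ and $T$ play the same role. We deduce Theorems~\ref{thm:main} and~\ref{thm:refined} in Section~\ref{sec:involution}. In Section~\ref{sec:twins} we use the bijection on partitions once more, to prove Theorem~\ref{thm:twins}. Finally, Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\section{Tagged Graphs}\label{sec:tagged}
In this section, we collect the elementary facts used later on. None of them is new. The first one underlies the partition of a graph into leaves with their neighbors, siblings and twins studied by Burchardt and Hahn~\cite{BH}.

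\begin{lemma}\label{lem:basic}
  Let $G$ be a connected graph.
  \begin{enumerate}
  \item[(a)] If $G\neq K_2$ and $u$ is a leaf with neighbor $v$, then $v$ is not a leaf, and neither $u$ nor $v$ has a sibling.
  \item[(b)] A vertex adjacent to a leaf has no twin.
  \item[(c)] No vertex has both a sibling and a twin.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $u$ be a leaf with neighbor $v$. A sibling of $u$ or of $v$ lies in $\cNhd(u)=\{u,v\}$. If $v$ is a leaf or a sibling of $u$, then $G=K_2$. This proves~(a). A twin of $v$ would be a second neighbor of $u$, which proves~(b). For~(c), let $x$ be a sibling and $y$ a twin of a vertex $z$. Then $x\in\Nhd(z)=\Nhd(y)$, so $y\in\cNhd(x)=\cNhd(z)$. But twins are not adjacent.
\end{proof}

We use the following \Dfn{tags}, each of which has an \Dfn{index} $k$ and a \Dfn{weight}.
\[
  \begin{array}{c|cccc}
    \text{tag}&S_k\ (k\geq0)&T_k\ (k\geq0)&U_k\ (k\geq1)&V_k\ (k\geq0)\\\hline
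    \text{weight}&k+1&k+1&k+2&k+2
  \end{array}
\]
The tags $S_0$ and $T_0$ are identified and denoted by $X$. A vertex with tag $X$ is \Dfn{plain}; these are the untagged vertices of the introduction. A tag $S_k$, or a vertex carrying it, is of \Dfn{type $S$}, and \Dfn{type $T$} is defined likewise. Thus, plain vertices are of both types, and the tags $U_k$ and $V_k$ are of neither. The largest index in an empty collection of tags is $0$.

A \Dfn{tagged graph} is a connected graph with one tag on each vertex, considered up to isomorphisms preserving the tags. Its weight is the sum of the weights of its tags. Leaves, siblings and twins always refer to the underlying graph, regardless of the tags.

Contracting each group of siblings of a tagged graph gives a graph $D$. For a vertex $v$ of $D$, the \Dfn{content} $\gamma(v)$ is the multiset of tags in the corresponding group. We call $(D,\gamma)$ the \Dfn{sibling quotient}. The \Dfn{twin quotient} is defined in the same way using groups of twins. The following is Read's decomposition, see~\cite{Read} and~\cite[Sec.~2]{GL}.

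\begin{lemma}\label{lem:quotient}
  The sibling quotient is a bijection from tagged graphs to isomorphism classes of pairs $(D,\gamma)$, where $D$ is connected and point distinguishing, and $\gamma$ assigns a non-empty multiset of tags to each vertex. The same holds for the twin quotient and point determining graphs $D$, provided that we require at least two vertices on both sides.
\end{lemma}
\begin{proof}
  Given a connected graph $D$ and $\gamma$, replace each vertex $v$ with a clique carrying the tags in $\gamma(v)$, and each edge with a complete bipartite graph. The closed neighborhood of a vertex in the clique of $v$ is the union of the cliques of the vertices in $\cNhd(v)$. Hence the cliques are the groups of siblings if and only if $D$ is point distinguishing. For twins, use independent sets and open neighborhoods.
\end{proof}

Let $G\in\mathcal G_n$ with $n\geq3$. Its \Dfn{decorated graph} $G_\dec$ is the tagged graph produced by step~(1) of the introduction, all remaining vertices being plain. By Lemma~\ref{lem:basic}(a) it is well defined, and it has weight $n$. Let $\mathcal D_n$ be the set of tagged graphs of weight $n$, with tags of types $S$ and $T$, such that
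\begin{enumerate}
\item[(D1)] no two vertices of type $S$ are siblings,
\item[(D2)] no plain leaf is adjacent to a vertex of type $T$.
\end{enumerate}
We include a proof of the characterization of decorated graphs given in~\cite[Sec.~10]{FGR}.

\begin{proposition}[Fürnsinn, Gangl and Rubey]\label{prop:dec}
  For $n\geq3$, the map $G\mapsto G_\dec$ is a bijection from $\mathcal G_n$ to $\mathcal D_n$.
\end{proposition}
\begin{proof}
  Let $H$ be any tagged graph of weight $n$ with tags of types $S$ and $T$. Its expansion is obtained by replacing each vertex tagged $S_k$ with a clique of size $k+1$, as in Lemma~\ref{lem:quotient}, and attaching $k$ new leaves to each vertex tagged~$T_k$. The expansion of $G_\dec$ is $G$. It therefore suffices to show that $H\in\mathcal D_n$ if and only if the new leaves are the only leaves of the expansion, and the cliques are its only groups of two or more siblings.

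  Since $n\geq3$, the vertices of the expansion that replace a non-plain vertex have degree at least two. A plain vertex becomes a leaf of the expansion exactly when it is a leaf of $H$ with a neighbor of type $T$. By Lemma~\ref{lem:basic}(a), all siblings in the expansion come from vertices of type $S$. Vertices coming from two different vertices of type $S$ are siblings exactly when the latter are siblings in $H$.
\end{proof}

\section{A Bijection on Partitions}\label{sec:partitions}
In this section, we give a bijective proof of the identity
\[
  \frac{1+x+\dots+x^h}{(1-x^{d+1})\cdots(1-x^{h+1})}
  =\frac{1+x+\dots+x^{d-1}}{(1-x^{d})\cdots(1-x^{h})}\qquad(h\geq d\geq1).
\]
The identity itself is trivial. What matters is that a single bijection works for all $h$ at once. As in Glaisher's bijection, the tool is division with remainder. We will need the cases $d=1$ and $d=2$.

Let $A_d$ be the set of pairs $(r,\nu)$, where $r\geq0$ is an integer and $\nu$ is a partition with all parts greater than $d$. The \Dfn{size} of such a pair is $r+|\nu|$, and its \Dfn{height} is $\max(r,\nu_1-1)$. Here $\nu_1$ is the largest part of $\nu$, or $0$ if $\nu$ is empty. Let $B_d$ be the set of partitions with at most one part smaller than $d$. Parts equal to $0$ are always discarded.

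For $(r,\nu)\in A_d$ of height $h$, we define $\theta_d(r,\nu)$ as follows. If $h<d$, then $\nu$ is empty, and $\theta_d(r,\nu)=(r)$. Otherwise, let $q$ be the multiplicity of $h+1$ in $\nu$, and put
\[
  w=q(h+1)+r.
\]
We have $w\geq h$, because $q=0$ forces $r=h$. Write
\[
  w=h+ad+b\qquad\text{with $a\geq0$ and $0\leq b<d$}.
\]
Then $\theta_d(r,\nu)$ is obtained from $\nu$ by replacing the $q$ parts $h+1$ with one part~$h$, $a$ parts $d$ and one part $b$.

\begin{lemma}\label{lem:theta}
  The map $\theta_d$ is a size-preserving bijection from $A_d$ to $B_d$, which takes the height to the largest part. Moreover,
  \begin{enumerate}
  \item[(a)] $\theta_d(r,\emptyset)=(r)$ for $r\geq0$,
  \item[(b)] $\theta_d(0,(h+1))=(h,1)$ for $h\geq d$,
  \item[(c)] $\theta_1(1,\nu)$ is obtained from $\theta_1(0,\nu)$ by adding a part $1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By construction, $\theta_d(r,\nu)$ lies in $B_d$, has size $r+|\nu|$ and has largest part $h$. For $h<d$ there is exactly one pair of height $h$, and exactly one partition in $B_d$ with largest part $h$.

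  Let $h\geq d$. A pair of height $h$ is determined by the number $w$ and the partition $\mu$ formed by the parts of $\nu$ in $\{d+1,\dots,h\}$, because $q$ and $r$ are the quotient and the remainder of $w$ modulo $h+1$. Every such $\mu$ and every $w\geq h$ occur: the resulting pair has height $h$, since either $q>0$ or $r=w=h$.

  Likewise, take a partition in $B_d$ with largest part $h$, and set one part $h$ aside. What remains is an arbitrary partition $\mu$ with parts in $\{d+1,\dots,h\}$, an arbitrary number $a$ of parts $d$, and one part $b$ with $0\leq b<d$. Thus, the partition is determined by $\mu$ and $w=h+ad+b$, and again every $w\geq h$ occurs. The map $\theta_d$ matches the objects with the same $h$, $\mu$ and $w$, so it is a bijection.

  Statements (a) and (b) are the cases $w=h$ and $w=h+1$. For empty $\nu$, (c) follows from~(a). Otherwise, $(0,\nu)$ and $(1,\nu)$ have the same $h$ and $\mu$, and their values of $w$ differ by one.
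\end{proof}

\section{A Normal Form for Graphs}\label{sec:normal}
In this section, we replace the asymmetric conditions (D1) and (D2) with conditions that only involve plain vertices. Throughout, $n\geq3$. Let $\mathcal M_n$ be the set of tagged graphs of weight $n$, with tags of types $S$ and $T$, such that
\begin{enumerate}
\item[(M1)] no two plain vertices are siblings,
\item[(M2)] no plain vertex is a leaf.
\end{enumerate}
We pass from $\mathcal D_n$ to $\mathcal M_n$ through the set $\mathcal H_n$ of tagged graphs of weight~$n$, with tags $S_k$, $T_k$ and $U_k$, such that
\begin{enumerate}
\item[(H1)] no two vertices of type $S$ are siblings,
\item[(H2)] every plain leaf is adjacent to a vertex with some tag $U_k$,
\item[(H3)] the graph is not a single vertex with some tag $U_k$.
\end{enumerate}

For $H\in\mathcal D_n$, define $\alpha(H)$ as follows. At each vertex tagged $S_k$, $k\geq1$, which is adjacent to a plain leaf, delete one such leaf and change the tag to~$U_k$. We say that the vertex \Dfn{absorbs} the leaf. Plain leaves with the same neighbor are interchangeable, so it does not matter which one we choose.

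\begin{lemma}\label{lem:alpha}
  The map $\alpha$ is a bijection from $\mathcal D_n$ to $\mathcal H_n$.
\end{lemma}
\begin{proof}
  A vertex that is neither deleted nor retagged keeps its neighborhood. Therefore (D1) implies (H1). For the same reason, a plain leaf of $\alpha(H)$ is a leaf of $H$. By (D2) its neighbor has been retagged, which gives (H2). A single vertex $U_k$ could only come from an edge with tags $S_k$ and $X$, which violates (D1). Hence $\alpha(H)\in\mathcal H_n$.

  Conversely, let $H'\in\mathcal H_n$. Attach a plain leaf to each vertex tagged $U_k$, change its tag to $S_k$, and call the result $H$. If $H\neq H'$, then $H$ has at least three vertices by (H3). By Lemma~\ref{lem:basic}(a), the new leaves and the retagged vertices have no siblings in $H$. All other vertices keep their neighborhoods, so (D1) follows from (H1). By (H2), the neighbors of the plain leaves of $H$ are exactly the retagged vertices. This gives (D2) and $\alpha(H)=H'$. The two constructions are thus mutually inverse.
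\end{proof}

Next, consider a multiset of tags $S_k$, $T_k$ and $U_k$, with at most one tag of type $S$. Let $r$ be the weight of that tag, or $0$ if there is none, and let $\nu$ consist of the weights of the tags $U_k$. Then $(r,\nu)\in A_2$. Replace all these tags with the tags of type $S$ whose weights are the parts of $\theta_2(r,\nu)$, and keep the tags $T_k$ with $k\geq1$. We denote this operation by $\Theta$.

By Lemma~\ref{lem:theta}, $\Theta$ is a weight-preserving bijection onto the multisets of tags of types $S$ and $T$ containing at most one $X$. The height of a non-zero pair $(r,\nu)$ exceeds the largest index of the tags $S_k$ and $U_k$ by one, so $\Theta$ preserves this largest index. Furthermore,
\begin{equation}\label{eq:Theta}
  \text{$\Theta$ fixes every multiset without tags $U_k$, and }\Theta\{U_k\}=\{S_k,X\}.
\end{equation}
For $H\in\mathcal H_n$ with sibling quotient $(D,\gamma)$, let $\beta(H)$ be the tagged graph with sibling quotient $(D,\Theta\circ\gamma)$.

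\begin{lemma}\label{lem:beta}
  The map $\beta$ is a bijection from $\mathcal H_n$ to $\mathcal M_n$.
\end{lemma}
\begin{proof}
  Condition (H1) says that all contents lie in the domain of $\Theta$, and (M1) says that they lie in its image. By Lemma~\ref{lem:quotient}, it remains to show that $\Theta$ turns (H2) and (H3) into (M2).

  Suppose first that $D$ has more than one vertex. A vertex in the group $u$ has degree $|\gamma(u)|-1+\sum_{v\in\Nhd(u)}|\gamma(v)|$. It is therefore a leaf if and only if $u$ is a leaf of $D$, and both $u$ and its neighbor have contents with one element. Condition (H3) is void, and each of (H2) and (M2) states that
  \begin{equation}\label{eq:star}
    \parbox{0.8\textwidth}{no leaf of $D$ with content $\{X\}$ has a neighbor with content $\{S_k\}$ or $\{T_k\}$, $k\geq0$.}
  \end{equation}
  The contents mentioned here are fixed by the bijection $\Theta$, so the two conditions correspond.

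  Now let $D$ be a single vertex, so that the tagged graph is complete. In the domain of $\Theta$, conditions (H2) and (H3) exclude exactly the contents $\{T_k,X\}$ and $\{U_k\}$ with $k\geq1$. In the image, (M2) excludes exactly $\{T_k,X\}$ and $\{S_k,X\}$ with $k\geq1$. These correspond by~\eqref{eq:Theta}.
\end{proof}

We call $\Phi(G)=\beta(\alpha(G_\dec))$ the \Dfn{normal form} of $G$. The graph $D$ in its sibling quotient is the skeleton of $G$, and $\sigma(G)$ lists the positive indices of its tags of type $S$.

\begin{theorem}[Normal Form]\label{thm:normal}
  For $n\geq3$, the map $\Phi$ is a bijection from $\mathcal G_n$ to $\mathcal M_n$ with the following properties.
  \begin{enumerate}
  \item[(a)] The positive indices of the tags of type $T$ in $\Phi(G)$ are the parts of $\tau(G)$. In particular, the largest index of a tag of type $T$ is $t(G)$.
  \item[(b)] The largest index of a tag of type $S$ in $\Phi(G)$ is $s(G)$.
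  \item[(c)] If $G_\dec$ has no plain leaf, then $\Phi(G)=G_\dec$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Bijectivity follows from Proposition~\ref{prop:dec} and Lemmas~\ref{lem:alpha} and~\ref{lem:beta}. Statements (a) and (b) are true for $G_\dec$. Neither $\alpha$ nor $\beta$ changes the tags $T_k$ with $k\geq1$, and both preserve the largest index among the tags $S_k$ and $U_k$. In the situation of (c), $\alpha$ does nothing, and then neither does $\beta$, by~\eqref{eq:Theta}.
\end{proof}

\section{Interchanging the Sibling Number and the Tuft Number}\label{sec:involution}
In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:refined}. For a tagged graph $H$ with tags of types $S$ and $T$, let $H^*$ be obtained by exchanging $S_k$ and $T_k$ for all~$k$. Conditions (M1) and (M2) are invariant under this exchange. Hence
\[
  \iota(G)\coloneqq\Phi^{-1}\big(\Phi(G)^*\big)
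\]
defines an involution on $\mathcal G_n$ for $n\geq3$.

\begin{example}\label{ex:main}
  Figure~\ref{fig:main} follows a graph $G$ with twelve vertices, $s(G)=2$ and $t(G)=3$. Its skeleton is a path with three vertices. In $\alpha(G_\dec)$, the content $\{S_1,U_2\}$ gives the pair $(2,(4))$, for which $h=3$ and $w=6=3+2+1$. Its image under $\Theta$ is therefore $\{S_2,S_1,X\}$. After the exchange, the content $\{S_3,X\}$ appears, and $\Theta^{-1}$ turns it into $\{U_3\}$.
\end{example}

\begin{figure}[ht]
  \centering
  \begin{tabular}{c@{\ }c@{\ }c@{\ }c@{\ }c}
    \begin{tikzpicture}[scale=.8,baseline={(0,-.1)}]
      \node[v] (p) at (0,0) {}; \node[v] (a) at (-1,.6) {$T_3$}; \node[v] (b) at (-1,-.6) {};
      \node[v] (c) at (1,.6) {$S_2$}; \node[v] (d) at (1,-.6) {$S_1$}; \node[v] (e) at (2,.6) {};
      \draw (p)--(a)--(b)--(p)--(c)--(d)--(p) (c)--(e);
    \end{tikzpicture}
    &$\xmapsto{\alpha}$&
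    \begin{tikzpicture}[scale=.8,baseline={(0,-.1)}]
      \node[v] (p) at (0,0) {}; \node[v] (a) at (-1,.6) {$T_3$}; \node[v] (b) at (-1,-.6) {};
      \node[v] (c) at (1,.6) {$U_2$}; \node[v] (d) at (1,-.6) {$S_1$};
      \draw (p)--(a)--(b)--(p)--(c)--(d)--(p);
    \end{tikzpicture}
    &$\xmapsto{\beta}$&
    \begin{tikzpicture}[scale=.8,baseline={(0,-.1)}]
      \node[v] (p) at (0,0) {}; \node[v] (a) at (-1,.6) {$T_3$}; \node[v] (b) at (-1,-.6) {};
      \node[v] (c) at (1,.6) {$S_2$}; \node[v] (d) at (1,-.6) {$S_1$}; \node[v] (e) at (2,0) {};
      \draw (p)--(a)--(b)--(p)--(c)--(d)--(p) (c)--(e)--(d) (p)--(e);
    \end{tikzpicture}
    \\[4ex]
    &&&&$\updownarrow *$\\[1ex]
    \begin{tikzpicture}[scale=.8,baseline={(0,-.1)}]
      \node[v] (p) at (0,0) {}; \node[v] (a) at (-1,.6) {$S_3$}; \node[v] (b) at (-1,-.6) {};
      \node[v] (c) at (1,.6) {$T_2$}; \node[v] (d) at (1,-.6) {$T_1$}; \node[v] (e) at (2,0) {};
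      \draw (b)--(a)--(p)--(c)--(d)--(p) (c)--(e)--(d) (p)--(e);
    \end{tikzpicture}
    &$\xmapsto{\alpha}$&
    \begin{tikzpicture}[scale=.8,baseline={(0,-.1)}]
      \node[v] (p) at (0,0) {}; \node[v] (a) at (-1,.6) {$U_3$};
      \node[v] (c) at (1,.6) {$T_2$}; \node[v] (d) at (1,-.6) {$T_1$}; \node[v] (e) at (2,0) {};
      \draw (a)--(p)--(c)--(d)--(p) (c)--(e)--(d) (p)--(e);
    \end{tikzpicture}
    &$\xmapsto{\beta}$&
    \begin{tikzpicture}[scale=.8,baseline={(0,-.1)}]
      \node[v] (p) at (0,0) {}; \node[v] (a) at (-1,.6) {$S_3$}; \node[v] (b) at (-1,-.6) {};
      \node[v] (c) at (1,.6) {$T_2$}; \node[v] (d) at (1,-.6) {$T_1$}; \node[v] (e) at (2,0) {};
      \draw (p)--(a)--(b)--(p)--(c)--(d)--(p) (c)--(e)--(d) (p)--(e);
    \end{tikzpicture}
  \end{tabular}
  \caption{The decorated graphs of $G$ (top left) and $\iota(G)$ (bottom left), and their normal forms (right). Plain vertices are left blank.}
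  \label{fig:main}
\end{figure}

To see that the reduction is preserved, we need a fact that is mentioned without proof in~\cite[Sec.~6]{FGR}. Call a vertex \Dfn{removable} if it is a leaf or has a sibling. Deleting such a vertex does not disconnect the graph.

\begin{lemma}\label{lem:reduction}
  Starting with a connected graph $G\neq K_2$, delete removable vertices one at a time, for as long as possible. Whatever choices are made, the result is isomorphic to the reduction of $G$.
\end{lemma}
\begin{proof}
  The process defining the reduction is one way to make these choices. It thus suffices to prove, by induction on the number of vertices of an arbitrary connected graph $G$, that the choices do not matter. Let $u\neq v$ be removable. If they are siblings, then $G-u$ and $G-v$ are isomorphic. Otherwise $G\neq K_2$, and $u$ is removable in $G-v$. Indeed, a sibling of $u$ is different from $v$, and if $u$ is a leaf, then its neighbor is different from $v$ by Lemma~\ref{lem:basic}(a). In the same way, $v$ is removable in $G-u$. So both $G-u$ and $G-v$ lead to $G-u-v$, and the induction hypothesis applies.
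\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:refined}]
  Exchanging tags does not change the underlying graph of $\Phi(G)$, so $\iota$ preserves the skeleton. By Theorem~\ref{thm:normal}, it interchanges $\sigma$ and $\tau$, and hence $s$ and $t$. We obtain $\iota_k$ by exchanging only $S_k$ and $T_k$ in the normal form. No tag of weight at most $n$ has index above $n-1$, so $\iota=\iota_1\circ\dots\circ\iota_{n-1}$.

  The skeleton is obtained from $G$ by deleting leaves, then siblings, then leaves and then siblings again. By Lemma~\ref{lem:reduction}, it has the same reduction as~$G$. Therefore $\iota$ preserves the reduction.

  Finally, all tagged graphs involved have at most $n$ vertices. Their leaves and groups of siblings can be found in $O(n^2)$ steps, the latter by radix sorting the closed neighborhoods. The maps $\theta_2$ and $\theta_2^{-1}$ need a number of steps linear in the size of their argument. Each of the finitely many stages of $\iota$ thus takes $O(n^2)$ steps.
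\end{proof}

The proof shows that the symmetry is local: at every vertex of the skeleton, $\iota$ preserves the weight of the content and interchanges its tags of types $S$ and $T$. We now check the requirement proposed in~\cite[Sec.~10]{FGR}.

\begin{proposition}\label{prop:naive}
  If $G,G'\in\mathcal G_n$ satisfy $(G_\dec)^*=G'_\dec$, then $\iota(G)=G'$.
\end{proposition}
\begin{proof}
  The neighbor of a plain leaf would be of type $T$ in one of the two decorated graphs, contradicting (D2). So there is no plain leaf, and by Theorem~\ref{thm:normal}(c) both decorated graphs are normal forms.
\end{proof}

\begin{example}
  Here are some cases in which the simple exchange fails. We list the tags along a path.
  \begin{itemize}
  \item The decorated path $X,S_k,X$ corresponds to the edge $T_k,T_1$, because $\Theta\{U_k,X\}=\{S_k,S_1\}$.
  \item The decorated path $S_1,S_k,X$ corresponds to the triangle with tags $T_k$, $T_1$ and $X$, because $\Theta\{S_1,U_k\}=\{S_k,S_1,X\}$.
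  \item For $k\geq2$, the decorated path $S_k,S_1,X$ corresponds to the edge $T_k,T_2$, because $\Theta\{S_k,U_1\}=\{S_k,S_2\}$.
  \end{itemize}
  This agrees with the correspondences that are shown to be necessary at the end of~\cite{FGR}.
\end{example}

\section{Twins and Bi-Point Determining Graphs}\label{sec:twins}
In this section, we prove Theorem~\ref{thm:twins}. We put $\kappa(K_n)=K_n$. The graphs in $\mathcal G_n$ that are neither complete nor stars correspond, by Proposition~\ref{prop:dec}, to the elements of $\mathcal D_n$ with at least two vertices. We construct a second such correspondence, in which the tags $T_k$ initially stand for groups of twins. It has four steps. In this section, \emph{all tagged graphs have weight $n\geq3$ and at least two vertices}.

\subsection*{Contracting siblings and twins}
Let $G\in\mathcal G_n$ be neither complete nor a star. Contract each group of $k+1\geq2$ siblings to a vertex tagged $S_k$, and each group of $k+1\geq2$ twins to a vertex tagged $T_k$. The other vertices are plain. These groups are disjoint by Lemma~\ref{lem:basic}(c). We denote the result by~$G_\tw$. Let $\mathcal F_n$ be the set of tagged graphs with tags of types $S$ and $T$, other than the edge with tags $X$ and $T_{n-2}$, such that
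\begin{enumerate}
\item[(F1)] no two vertices of type $S$ are siblings,
\item[(F2)] no two vertices of type $T$ are twins.
\end{enumerate}

\begin{lemma}\label{lem:tw}
  The map $G\mapsto G_\tw$ is a bijection from $\mathcal G_n\setminus\{K_n,K_{1,n-1}\}$ to~$\mathcal F_n$.
\end{lemma}
\begin{proof}
  Expand a tagged graph by replacing each $S_k$ with a clique and each $T_k$ with an independent set of size $k+1$. The expansion is connected, and the expansion of $G_\tw$ is $G$. By Lemma~\ref{lem:basic}(c), siblings in the expansion come from vertices of type $S$, and twins come from vertices of type $T$. Vertices coming from two different vertices of type $S$ are siblings exactly when the latter are, and similarly for type $T$ and twins. Hence contracting the expansion recovers the tagged graph if and only if (F1) and (F2) hold. Among connected graphs, only $K_n$ contracts to a single vertex, and only the star contracts to the excluded edge.
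\end{proof}

\subsection*{Absorbing leaves}
For $H\in\mathcal F_n$, let every vertex tagged $T_k$, $k\geq0$, that is adjacent to a plain leaf absorb this leaf, and change its tag to $V_k$. The leaf is unique by (F2). No vertex both absorbs and is absorbed, because $n\geq3$. Call the result $\alpha'(H)$. Let $\mathcal F'_n$ be the set of tagged graphs with tags $S_k$, $T_k$ and $V_k$ that satisfy (F1), (F2) and
\begin{enumerate}
\item[(F3)] no plain leaf is adjacent to a vertex of type $T$,
\item[(F4)] no leaf of type $T$ is adjacent to a vertex with some tag $V_k$.
\end{enumerate}

\begin{lemma}\label{lem:alphaprime}
  The map $\alpha'$ is a bijection from $\mathcal F_n$ to $\mathcal F'_n$.
\end{lemma}
\begin{proof}
  Only the excluded edge would shrink to a single vertex. Vertices that are neither deleted nor retagged keep their neighborhoods, so $\alpha'(H)$ satisfies (F1), (F2) and (F3). A leaf violating (F4) would have been a twin of an absorbed leaf, contradicting (F2) for $H$.

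  Conversely, let $H'\in\mathcal F'_n$. Attach a plain leaf to each vertex tagged $V_k$, change its tag to $T_k$, and call the result $H$. If $H=H'$, then it is not the excluded edge by (F3), and $\alpha'$ fixes it. Otherwise $H$ has at least three vertices. By Lemma~\ref{lem:basic}, the retagged vertices have neither siblings nor twins, and the new leaves have no siblings. A twin of a new leaf is a leaf of $H'$ at the same vertex, so it is not of type $T$ by (F4). All other vertices keep their neighborhoods. Thus $H\in\mathcal F_n$. The retagged vertices are not leaves of $H$, so by (F3) the new leaves are the only plain leaves with a neighbor of type~$T$. Hence $\alpha'(H)=H'$.
\end{proof}

\subsection*{Redistributing the tags}
Consider a multiset of tags $S_k$, $T_k$ and $V_k$, with at most one tag of type $T$. Let $r$ be the weight of that tag, or $0$ if there is none, and let $\nu$ consist of the weights of the tags $V_k$. Then $(r,\nu)\in A_1$. Replace these tags with the tags of type $T$ whose weights are the parts of $\theta_1(r,\nu)$, and keep the tags $S_k$ with $k\geq1$.

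By Lemma~\ref{lem:theta}, this operation $\Theta'$ is a weight-preserving bijection onto the set of all multisets of tags of types $S$ and $T$. It preserves the largest index among the tags $T_k$ and $V_k$, it fixes $\{S_k\}$ and $\{T_k\}$, and it maps $\{V_k\}$ to $\{T_k,X\}$.

For a multiset $\delta$ in the image, let $\res(\delta)$ be the number $r$ belonging to its preimage. Write $\delta+X$ for $\delta$ with one more copy of $X$. For all $k\geq0$ we have
\begin{equation}\label{eq:res}
  \res\{T_k\}=k+1\qquad\text{and}\qquad\res\{T_k,X\}=0.
\end{equation}
If $\res(\delta)\neq0$, then $\delta$ contains a tag of type $T$. Moreover, by Lemma~\ref{lem:theta}(c),
\begin{equation}\label{eq:shift}
  \text{$\delta\mapsto\delta+X$ is a bijection from $\res^{-1}(0)$ to $\res^{-1}(1)$.}
\end{equation}

We apply $\Theta'$ to all contents of the \emph{twin} quotient $(D,\gamma)$ of an element of $\mathcal F'_n$. This is possible exactly because of (F2). To describe the image, call an ordered pair $(v,u)$ a \Dfn{stalk} if $u$ is a leaf of $D$ with neighbor $v$, and call $(\gamma(v),\gamma(u))$ its content. The leaves of the tagged graph are the vertices in the groups $u$, for the stalks $(v,u)$ with $|\gamma(v)|=1$. By Lemma~\ref{lem:basic}(c), its pairs of siblings are the pairs of siblings of $D$ whose contents both have one element. Thus (F1), which is the same as (D1), states that
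\begin{equation}\label{eq:sib}
  \text{no two siblings of $D$ both have a content of the form $\{S_k\}$, $k\geq0$.}
\end{equation}
This condition is invariant under $\Theta'$. Define three pairwise disjoint sets of pairs, in which $k\geq0$ is arbitrary:
\begin{align*}
  N&=\big\{(\{T_k\},\,\delta+X)\mid\res(\delta)=0\big\},\\
  P&=\big\{(\{T_k\},\,\delta+X)\mid\res(\delta)\neq0\big\},\\
  Q&=\big\{(\{T_k,X\},\,\delta)\mid\res(\delta)\neq0\big\}.
\end{align*}
Condition (F3) forbids stalks with $\gamma(v)=\{T_k\}$ and $r=1$ for $\gamma(u)$. After applying $\Theta'$, these are the stalks with content in $N$, by~\eqref{eq:shift}. Condition (F4) forbids stalks with $\gamma(v)=\{V_k\}$ and $r\neq0$ for $\gamma(u)$, and these become the stalks with content in $Q$. We conclude from Lemma~\ref{lem:quotient} that $\Theta'$ induces a bijection from $\mathcal F'_n$ to the set $\mathcal F''_n$ of tagged graphs, with tags of types $S$ and $T$, that satisfy~\eqref{eq:sib} and have no stalk with content in $N\cup Q$.

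On the other hand, (D2) says that there is no stalk with content in $N\cup P$.

\subsection*{Moving plain leaves}
For $H\in\mathcal F''_n$, replace the content $(\{T_k\},\delta+X)$ of every stalk with content in $P$ by $(\{T_k,X\},\delta)$, which lies in $Q$. In other words, a plain leaf becomes a twin of its former neighbor. The multiset $\delta$ is not empty, so $D$ does not change.

\begin{lemma}\label{lem:move}
  This operation is a bijection from $\mathcal F''_n$ to the set of elements of $\mathcal D_n$ with at least two vertices.
\end{lemma}
\begin{proof}
  Suppose that $D\neq K_2$. Since $D$ has no twins, each vertex is adjacent to at most one leaf. By Lemma~\ref{lem:basic}(a), the stalks are therefore pairwise disjoint, and their vertices have no siblings. So their contents can be changed independently, without affecting~\eqref{eq:sib}. Replacing $P$ with $Q$ is then a bijection from the assignments avoiding $N\cup Q$ to those avoiding $N\cup P$.

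  Now let $D=K_2$. The tagged graph is an unordered pair of contents, and both orderings are stalks. Pairs with no ordering in $P\cup Q$ are not changed, and they belong to either both sets or neither. For the remaining pairs, let $\res(\delta)\neq0$, and compare
  \[
    p=(\{T_k\},\delta+X)\in P\qquad\text{and}\qquad q=(\{T_k,X\},\delta)\in Q.
  \]
  Both satisfy~\eqref{eq:sib}, because one of the contents has more than one element.

  The reversal of $p$ is not in $N\cup P$, because $|\delta+X|\geq2$. By~\eqref{eq:res}, it is in $Q$ if and only if $\delta=\{T_j\}$ for some $j\geq0$. The reversal of $q$ is not in $Q$, again by~\eqref{eq:res}. It is in $N\cup P$ if and only if $\delta=\{T_j\}$ for some $j\geq0$. Hence $p$ represents an element of $\mathcal F''_n$ if and only if $q$ represents an element of $\mathcal D_n$. We have also seen that an unordered pair has at most one ordering in $P$, and at most one in $Q$. Thus, $p\mapsto q$ is well defined and bijective on the remaining pairs.
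\end{proof}

We define $\kappa(G)$ to be the graph whose decorated graph is the result of applying the four steps to $G$.

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
  The claims are trivial for $K_n$, so let $G$ be neither complete nor a star. Each of the four steps is bijective, and so is $\kappa$ by Proposition~\ref{prop:dec}. The largest index of a tag of type $T$ in $G_\tw$ is $f(G)$. The last three steps preserve the largest index among the tags $T_k$ and $V_k$, so $t(\kappa(G))=f(G)$. They do not touch the tags $S_k$ with $k\geq1$, which gives the statements about siblings.

  It remains to find the homomorphisms. Deleting a twin, or deleting a leaf from a connected graph with at least three vertices, yields a retract: map the deleted vertex to its twin, or to another neighbor of its neighbor. For a tagged graph $H$, let $\widehat H$ be obtained by expanding each $S_k$ to a clique and forgetting the tags. Then $G$ is obtained from $\widehat{G_\tw}$ by adding twins, and $\alpha'$ deletes leaves from this graph. The last two steps only change, within a group of twins, the number of vertices tagged $T_k$ or $V_k$, from one positive number to another. On $\widehat H$ this amounts to adding or deleting twins. Finally, $\kappa(G)$ is obtained from the last graph $\widehat H$ by adding leaves. All these graphs are connected and have at least two vertices, so there are homomorphisms in both directions at each stage.
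\end{proof}

\begin{example}
  There are five bi-point determining graphs in $\mathcal G_5$. Three of them have no leaves and are fixed by $\kappa$. In the triangle with a leaf at two of its vertices, absorbing gives a triangle with tags $V_0$, $V_0$ and $X$. Redistributing then gives the wheel $K_{2,2,1}$. In the path with five vertices, absorbing gives the path $V_0,X,V_0$, whose ends are twins. Since $\theta_1(0,(2,2))=(1,1,1,1)$, redistributing gives the plain star $K_{1,4}$. Moving one leaf turns it into $K_{2,3}$.
\end{example}

\section{The Role of the Maximum}\label{sec:sharp}
In this section, we use the normal form to prove Theorem~\ref{thm:sharp}. The point is that $\Theta$ preserves the largest index, but not the set of indices.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Clearly $a_n=b_n$ for $n\leq2$, so let $n\geq3$. If $K$ is an initial segment, then $a_n=b_n$ by Theorem~\ref{thm:main}. Otherwise, put $m=j+k+2$.

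  Let $\mathcal A$ be the image under $\Theta$ of the set of multisets whose tags $S_i$ and $U_i$ all have indices in $K\cup\{0\}$. Let $\mathcal B$ be the set of multisets in the image of $\Theta$ whose tags $S_i$ all have indices in $K\cup\{0\}$. Applying $\Phi$, we see that $a_n$ counts the elements of $\mathcal M_n$ whose sibling quotient has all contents in $\mathcal A$. Applying $\Phi$ and exchanging the letters, we see that $b_n$ counts those with all contents in $\mathcal B$. By~\eqref{eq:Theta}, $\mathcal A$ and $\mathcal B$ contain the same multisets with one element, and the same multisets of the forms $\{S_i,X\}$ and $\{T_i,X\}$.

  Let $A(x)$ and $B(x)$ be the generating series of $\mathcal A$ and $\mathcal B$ by weight, including the empty multiset. The tags $T_i$ with $i\geq1$ contribute the same factor to both, so
  \[
    \frac{A(x)}{B(x)}=\frac{1+x+\sum_{i\in K}x^{i+1}}{1+x}\prod_{i\in K}\frac{1-x^{i+1}}{1-x^{i+2}}.
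  \]
  The factors with $i<j$ telescope to $(1-x^2)/(1-x^{j+1})$. Putting $c(x)=(1-x)\sum_{i\in K,\,i\geq k}x^{i+1}$, the other factors multiply to $1-c(x)+O(x^{2k+2})$. Since $2k+2>m$, we obtain
  \[
    \frac{A(x)}{B(x)}=\Big(1+\frac{c(x)}{1-x^{j+1}}\Big)\big(1-c(x)+O(x^{2k+2})\big)=1+x^m+O(x^{m+1}).
  \]
  Thus, $\mathcal A$ and $\mathcal B$ have equally many elements of each weight below $m$, and $\mathcal A$ has one more element of weight $m$.

  Choose a weight-preserving bijection between the elements of weight below $m$ that fixes the multisets with one element. Let $n\leq m$, and consider sibling quotients $(D,\gamma)$ of elements of $\mathcal M_n$. If $D$ has more than one vertex, all contents have weight below $m$, and our bijection preserves~\eqref{eq:star}. Such quotients therefore contribute equally to $a_n$ and $b_n$. If $D$ is a single vertex, we count the multisets of weight $n$ other than $\{S_{n-2},X\}$ and $\{T_{n-2},X\}$, and each of these two lies in both $\mathcal A$ and $\mathcal B$ or in neither. Hence $a_n-b_n$ is the coefficient of $x^n$ in $A(x)-B(x)$, which is $0$ for $n<m$ and $1$ for $n=m$.
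\end{proof}

\begin{example}
  Let $K=\{2\}$, so that $j=1$, $k=2$ and $m=5$. There are eleven point distinguishing and eleven leafless graphs in $\mathcal G_5$. In addition, $a_5$ counts the two graphs obtained from the path with three vertices by expanding one vertex to a triangle, whereas $b_5$ counts only the triangle with two leaves at one vertex. Thus $a_5=13$ and $b_5=12$.
\end{example}

\end{document}
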